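\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\Est}{\mathsf{Est}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\snk}{\mathsf{snk}}
\newcommand{\BasicLP}{\textsc{BasicLP}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Bin}{Bin}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtcolorbox{graybox}{colback=black!10,frame hidden,boxrule=0pt,arc=0pt,enhanced}
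\newtcolorbox{bluebox}{colback=cyan!10,colframe=cyan!50,arc=0pt}
\newtcolorbox{algbox}{colback=white,colframe=black,boxrule=0.8pt,arc=0pt}

\title{The Space Exponent of Single-Pass Streaming CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much memory is needed to approximate \textsc{Max-CSP} in one pass over the constraints. Let $\alpha$ be the integrality gap of the \BasicLP{}. Any ratio above $\alpha$ is known to require $\Omega(n)$ space. Azarmehr, Behnezhad, and Ferrante reached ratio $\alpha-\epsilon$ in space $n^{1-c}$ by estimating the value of the LP. Their saving $c$ is doubly exponentially small in $1/\epsilon$.

We improve the saving to $c=2^{-O(1/\epsilon)}$ for every CSP, and we prove that an exponential dependence is necessary. For the CSP that encodes minimum $s$-$t$ cut, where $\alpha=1$, an $(\alpha-\epsilon)$-approximation forces $c\le 2^{-\Omega(\epsilon^{-1/3})}$. Thus the best saving valid for all CSPs is $2^{-(1/\epsilon)^{\Theta(1)}}$. For estimating the LP value within $\epsilon$, we show $c\le2^{-\Omega(1/(\epsilon\log^2(1/\epsilon)))}$ for a fixed Boolean CSP. This determines the saving for that task as $2^{-\widetilde\Theta(1/\epsilon)}$.
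\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{constraint satisfaction problem} (CSP) is given by a finite alphabet $\Sigma$ and a family $\F$ of predicates over $\Sigma$ of arity at most $k$. An instance $I$ is a list of $m$ constraints, each applying a predicate of $\F$ to some of $n$ variables. Its value $\val_I$ is the largest fraction of constraints that one assignment satisfies. A single-pass streaming algorithm reads the list once, in adversarial order, and must then estimate $\val_I$. A sample of $O(n/\epsilon^2)$ constraints gives a $(1-\epsilon)$-approximation, so the problem concerns sublinear space.

The ratios that sublinear space can reach are now understood. Let $\LP_I$ be the value of the \BasicLP{} relaxation, and let $\alpha_\F=\inf_I\val_I/\LP_I$. Fei, Minzer, and Wang \cite{FMW26b} and, independently, Singer, Tulsiani, and Velusamy \cite{STV26} showed that ratio $\alpha_\F+\epsilon$ needs $\Omega(n)$ space. This generalizes the \textsc{Max-Cut} bound of Kapralov and Krachun \cite{KK19}. Azarmehr, Behnezhad, and Ferrante \cite{ABF26} showed that ratio $\alpha_\F-\epsilon$ is achievable in space $n^{1-c}$, for some \emph{saving} $c>0$ that depends on $\epsilon$. This was known earlier for bounded-degree instances \cite{SSSV25,STV25} and for \textsc{Max-DiCut} \cite{ABFS26}. With a constant number of passes, polylogarithmic space suffices \cite{FMW26a}.

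The space needed below the threshold is much less clear. For fixed $\F$, the saving in \cite{ABF26} is $1/\exp(\exp(\poly(1/\epsilon)))$, and the same holds for \textsc{Max-DiCut} in \cite{ABFS26}. The usual reductions from Boolean Hidden Hypermatching \cite{VY11} give lower bounds of the form $n^{1-O(\epsilon)}$. These bounds are two exponentials apart.

\begin{bluebox}
\begin{question}\label{q}
What is the largest $c=c(\epsilon)$ such that every CSP has a single-pass $(\alpha_\F-\epsilon)$-approximation in space $n^{1-c}$? In particular, can $c$ be polynomial in $\epsilon$?
\end{question}
\end{bluebox}

\paragraph{Our Contribution:} We show that the answer is singly exponential. The first result removes one exponential from the theorem of \cite{ABF26} and makes the remaining exponent linear.

\begin{graybox}
\begin{theorem}\label{thm:upper}
Fix $\F$. For every $\epsilon\in(0,1/2)$ there is a randomized single-pass algorithm that, with high probability, estimates $\LP_I$ within $\pm\epsilon$ and $(\alpha_\F-\epsilon)$-approximates $\val_I$, using $O(n^{1-c})$ bits with $c=2^{-O(1/\epsilon)}$.
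\end{theorem}
\end{graybox}

The remaining exponential cannot be removed. Let $\F_{\rm cut}$ consist of the three Boolean predicates $a$, $\neg a$, and $a\to b$. It encodes minimum $s$-$t$ cut and has $\alpha_{\F_{\rm cut}}=1$.

\begin{graybox}
\begin{theorem}\label{thm:cut}
For every sufficiently small $\epsilon>0$, a single-pass $(1-\epsilon)$-approximation for $\F_{\rm cut}$ needs $\Omega(n^{1-c})$ bits, where $c=2^{-\Omega(\epsilon^{-1/3})}$.
\end{theorem}
\end{graybox}

Like that of \cite{ABF26}, our algorithm works by estimating the LP value. For this task it is optimal up to a $\log^2(1/\epsilon)$ factor in $\log(1/c)$. Let $\F_{\rm lin}$ be the family over $\{\pm1\}$ with the predicates $a=1$, $a=-1$, $a=b$, and all equations $\pm a\pm b\pm c\pm d=0$.

\begin{graybox}
\begin{theorem}\label{thm:lp}
For every sufficiently small $\epsilon>0$, a single-pass algorithm that estimates $\LP_I$ within $\pm\epsilon$ for $\F_{\rm lin}$ needs $\Omega(n^{1-c})$ bits, where $c=2^{-\Omega(1/(\epsilon\log^2(1/\epsilon)))}$.
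\end{theorem}
\end{graybox}

Both lower bounds hold for success probability $2/3$, and on instances whose degrees are bounded in terms of $\epsilon$. For Question~\ref{q} we do not determine the power of $1/\epsilon$ in $\log(1/c)$; it lies between $1/3$ and $1$. Our lower bounds also do not cover \textsc{Max-DiCut}, for which Singer \cite{Sin25} asks whether the saving must tend to zero.

\section{Technical Overview}

\subsection{Background}

The algorithms of \cite{SSSV25,ABFS26,ABF26} have a common outline. They write the target as the average of a function of local structures of some size $T$. They store an $n^{-c}$ fraction of the input, and reweight the structures that happen to be stored completely. This works when $c$ is about $1/T$. In \cite{ABF26}, the structure is the ball read by Yoshida's local algorithm \cite{Yos11}, after a degree reduction. Its radius is already exponential in $1/\epsilon$.

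\subsection{Our contribution}

\paragraph{The algorithm.} We solve the LP with $O(1/\epsilon)$ rounds of the extragradient method \cite{Kor76,Nem04}. When variables are weighted by their degrees, a round applies a Lipschitz map to averages over neighbors, and no degree reduction is needed. Estimating each average by plain sampling would be too costly, since the required accuracy grows at every level of the recursion. Multilevel Monte Carlo \cite{Gil08} loses only a constant factor per level; see \cite{SW23} for its use on nested expectations. The result is an estimator that reads one random tree of size $T=2^{O(1/\epsilon)}$.

\paragraph{The lower bounds.} Consider a constant-size instance in which one matching of constraints is left open. Suppose that two distributions on this matching agree on any $T$ of its edges, yet give different expected values. We show that distinguishing many disjoint copies needs $\Omega(n^{1-1/(T+1)})$ space. Generalizations of hidden hypermatching in this spirit appear in \cite{DM20}. Our proof moves between the two distributions in small steps, as is done for matching marginals in \cite{CGSV24}.

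It remains to find gadgets with $T$ exponential in the inverse of the gap. For Theorem~\ref{thm:cut}, we repeatedly hide the sources and sinks of a flow network behind new ones. The old terminals receive flow evenly. All other vertices receive decoy edges with the same first three moments, concentrated on so few vertices that they carry little flow. Each repetition doubles $T$. Decoy vertices were used for query lower bounds in \cite{BRR23}, and the passage to high-girth covers follows \cite{KMW16,KMNT20}.

For Theorem~\ref{thm:lp}, we let an LP of depth $d$ compute a Walsh--Hadamard transform on $4^d$ points. We feed it a Maiorana--McFarland function, a class also used for Forrelation in \cite{GS25}. The LP value then reveals whether a function on $2^d$ points has many collisions. Low-degree polynomials cannot decide this \cite{AS04,Zha12}.

\paragraph{Comparison with \cite{ABF26}.} We keep their idea of two-tier sampling: constraint samples serve the high-degree variables, and variable samples serve the rest. The local algorithm is different. Since it only asks for random neighbors, we need no degree threshold, no degree estimates, and no sparsification of the input.

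\section{Preliminaries \& Basic Setup}

The variables are $[n]$, constraints may be repeated, and $m\le\poly(n)$. In Sections~\ref{sec:offline} and~\ref{sec:stream} all predicates have arity exactly $k$. Padding a predicate with ignored positions changes neither $\val_I$ nor $\LP_I$.

A constraint $C$ has predicate $f_C$ and variables $v(C,1),\dots,v(C,k)$. A \emph{slot} is a pair $(C,j)$, and $E(v)$ is the set of slots occupied by $v$. We ignore variables with no slots. We write $\Ex_C$ for the average over constraints.

\begin{definition}[\BasicLP]
A solution has a distribution $x_v$ on $\Sigma$ for each variable and a distribution $z_C$ on $\Sigma^k$ for each constraint. It is feasible if $M_jz_C=x_{v(C,j)}$ for all slots, where $M_j$ takes the $j$-th marginal. The maximum of $\Ex_C\langle f_C,z_C\rangle$ over feasible solutions is $\LP_I$.
\end{definition}

In the \emph{Boolean Hidden Hypermatching} problem, Alice has $x\in\{0,1\}^{rt}$. Bob has a partition of $[rt]$ into $r$ blocks of size $t$, and a bit $w_e$ for each block $e$. They are promised that $w_e\oplus\bigoplus_{p\in e}x_p$ is the same for all blocks, and Bob must output this bit.

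\begin{proposition}[\cite{VY11}]\label{prop:bhh}
For fixed $t\ge2$ and even $r$, a randomized one-way protocol for this problem with error below $1/4$ sends $\Omega(r^{1-1/t})$ bits, even with public randomness.
\end{proposition}

\paragraph{The constants.} Constants hidden in bounds on $T$ and $c$ depend only on $k$ and $|\Sigma|$. Those hidden in bounds that involve $n$ may also depend on $\epsilon$. We take $n$ large in terms of all of them.

\section{An Offline Estimator from Small Random Trees}\label{sec:offline}

\begin{definition}
A \emph{pattern} of size $T$ is a tree on $\{0,\dots,T\}$ in which each node $i\ge1$ has a parent $i^-<i$ and a position $j(i)\in[k]$. To \emph{explore} $I$, choose a uniform constraint $C_0$. For $i=1,\dots,T$, set $v_i=v(C_{i^-},j(i))$ and choose a uniform slot $(C_i,j_i')\in E(v_i)$. The \emph{view} consists of the predicates $f_{C_i}$ and the positions $j_i'$.
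\end{definition}

\begin{lemma}\label{lem:tree}
There are a pattern of size $T=2^{O(1/\epsilon)}$ and a function $g$ from views to $[-2k,1]$ such that $|\Ex[g]-\LP_I|\le\epsilon$ for every instance $I$.
\end{lemma}

We first express the LP value through a short recursion. Below, $\|\cdot\|$ is the Euclidean norm unless stated otherwise.

\begin{claim}\label{cl:local}
There are constants $L,R$, an integer $K=O(1/\epsilon)$, and vectors $\xi_C^t$ for $0\le t\le K$, of constant dimension and norm at most $R$, such that
\[
\xi_C^{t+1}=\Phi_t\big(f_C,\xi^t_C,a^t_{v(C,1)},\dots,a^t_{v(C,k)}\big),
\qquad
a_v^t=\Ex_{(C',j)\in E(v)}\big[P_{t,j}\,\xi^t_{C'}\big],
\]
and $|\Ex_C\,\psi(f_C,\xi_C^K)-\LP_I|\le\epsilon/2$. Here the $P_{t,j}$ are coordinate projections, $\Phi_t$ and $\psi$ are globally $L$-Lipschitz in their vector arguments, and $\psi(f_C,\xi_C^K)\in[-2k,1]$. These maps and the initial vector $\xi^0_C$ do not depend on $I$ or $C$.
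\end{claim}

\begin{proof}
For a possibly infeasible solution $u=(z,x)$, let $(Au)_{C,j}=M_jz_C-x_{v(C,j)}$ and
\[
\Psi(u)=\Ex_C\Big[\langle f_C,z_C\rangle-\sum_j\|(Au)_{C,j}\|_1\Big].
\]
Then $\Psi(u)\le\LP_I$. Indeed, draw $b\sim z_C$ and use an optimal coupling to replace each $b_j$ by a letter distributed as $x_{v(C,j)}$. This gives a feasible solution, and letter $j$ changes with probability at most $\|(Au)_{C,j}\|_1$.

Introduce multipliers $\lambda_{C,j}\in[-1,1]^\Sigma$, and use the norms
\[
\|u\|^2=\Ex_C\Big[\|z_C\|^2+\sum_j\|x_{v(C,j)}\|^2\Big],\qquad
\|\lambda\|^2=\Ex_C\sum_j\|\lambda_{C,j}\|^2 .
\]
The domain of $y=(u,\lambda)$ has constant diameter, and $\|A\|\le\beta$ for a constant $\beta$. The $z_C$-block of $A^*\lambda$ is $\sum_jM_j^{\top}\lambda_{C,j}$, and its $x_v$-block is $-\Ex_{e\in E(v)}\lambda_e$. The projection $\Pi$ onto the domain is the Euclidean projection in each block.

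Let $f$ have $z_C$-block $f_C$ and $x_v$-block zero. Put $\mathcal L(u,\lambda)=\langle f,u\rangle-\langle\lambda,Au\rangle$, so that $\Psi(u)=\min_\lambda\mathcal L(u,\lambda)$. Let $G(y)=(A^*\lambda-f,-Au)$, which is $\beta$-Lipschitz. Starting from uniform distributions and $\lambda=0$, run $K/2$ iterations of
\[
y_i'=\Pi\big(y_i-G(y_i)/\beta\big),\qquad y_{i+1}=\Pi\big(y_i-G(y_i')/\beta\big).
\]
Let $(\bar u,\bar\lambda)$ be the average of the points $y_i'$. For all $y=(u,\lambda)$ in the domain we have $\langle G(y_i'),y_i'-y\rangle=\mathcal L(u,\lambda_i')-\mathcal L(u_i',\lambda)$. So Proposition~\ref{prop:eg} gives $\mathcal L(u,\bar\lambda)-\mathcal L(\bar u,\lambda)\le O(1/K)$. Take $u$ to be an LP optimum, so that $Au=0$, and maximize over $\lambda$. This gives $\Psi(\bar u)\ge\LP_I-O(1/K)$.

Let $\xi_C^t$ hold the blocks $z_C$, $x_{v(C,j)}$, $\lambda_{C,j}$ of three points: the current $y_i$, the current $y_i'$, and the running sum $\frac2K\sum y_i'$. Each half of an iteration then has the stated form. Let $\psi$ compute the contribution of $C$ to $\Psi(\bar u)$.
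\end{proof}

A \emph{sample} draws a uniform slot of $E(v(C,j))$ for a constraint $C$ that is already known.

\begin{claim}\label{cl:mlmc}
There is a constant $B$ with the following property. For all $t\le K$ and $i\ge0$, a procedure $\Est(C,t,i)$ uses at most $B^t8^i$ samples and satisfies $\Ex\|\Est(C,t,i)-\xi_C^t\|^2\le R^24^{-i}$. The samples follow a pattern that depends only on $t$ and $i$, and the output depends only on the view.
\end{claim}

\begin{proof}
For $i=0$ return the zero vector. For $t=0$ and $i\ge1$ return $\xi_C^0$. To pass from $t$ to $t+1$, let $h=i+i_0$, where $i_0$ is a constant with $2^{i_0}\ge L(1+7k)$.

For each variable $v$ of $C$, estimate $a_v^t$ as follows. For each $\ell=1,\dots,h$, take the mean of $5^{h-\ell}$ independent copies of
\[
P_{t,j}\big(\Est(C',t,\ell)-\Est(C',t,\ell-1)\big),\qquad (C',j)\text{ uniform in }E(v).
\]
Let $\hat a_v$ be the sum of these $h$ means. The expectations telescope, so $\hat a_v$ has bias at most $R2^{-h}$. A copy at level $\ell$ has second moment at most $(R2^{-\ell}+R2^{1-\ell})^2=9R^24^{-\ell}$. Hence
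\[
\Ex\|\hat a_v-a_v^t\|^2\le R^24^{-h}+\sum_{\ell\le h}9R^24^{-\ell}5^{\ell-h}\le46R^24^{-h}.
\]
The number of samples is at most $\sum_{\ell\le h}5^{h-\ell}\cdot3B^t8^\ell\le8B^t8^h$.

Return $\Phi_t$ applied to $f_C$, $\Est(C,t,h)$, and the $k$ estimates $\hat a_v$. The root mean square error is at most $L(1+7k)R2^{-h}\le R2^{-i}$. At most $(1+8k)B^t8^h$ samples are used, so $B=(1+8k)8^{i_0}$ suffices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Choose $i=O(\log(1/\epsilon))$ with $LR2^{-i}\le\epsilon/2$. Let $g$ be $\psi(f_{C_0},\Est(C_0,K,i))$, clipped to $[-2k,1]$. The two claims give error at most $\epsilon$ and size $T\le B^K8^i=2^{O(1/\epsilon)}$.
\end{proof}

\section{Streaming Implementation}\label{sec:stream}

Fix the pattern and function of Lemma~\ref{lem:tree}. Set $p=n^{-1/(8T)}$ and $N=\lceil\sqrt n\rceil$. Each uniform choice made during the stream uses its own reservoir of size one \cite{Vit85}.

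\begin{algbox}
\textbf{Algorithm 1: Streaming estimator}

\smallskip
\emph{Before the stream.} For each node $i\in[T]$, form a set $S_i$ that contains each variable independently with probability $p$.

\smallskip
\emph{During the stream.} Store $N$ independent uniform constraints, called roots. For each $i\in[T]$, store a pool of $N$ independent uniform slots, and one uniform slot of $E(v)$ for each $v\in S_i$.

\smallskip
\emph{After the stream.} From each root, perform a \emph{run} of the pattern with initial weight $1$. At node $i$, with $v=v_i$:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item If pool $i$ has entries in $E(v)$, use one of them chosen uniformly.
\item Otherwise, if $v\in S_i$, use the slot stored for $v$ and divide the weight by $p$.
\item Otherwise, abort the run with result $0$.
\end{enumerate}
The result of a completed run is its weight times $g$. Output the mean of the $N$ results.
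\end{algbox}

\begin{lemma}\label{lem:var}
The output has expectation $\Ex[g]$ and variance $O(n^{-1/4})$.
\end{lemma}

\begin{proof}
Condition on the variable of every pool entry. Let $D_i(v)$ be the number of entries of pool $i$ in $E(v)$. Regard each pool entry as a \emph{cell}. For each pair $(i,v)$ with $D_i(v)=0$, add a cell that holds the indicator of $v\in S_i$ and a uniform slot of $E(v)$. If $v\notin S_i$, this slot exists only in the analysis. The cells are independent, and each holds a uniform slot of its variable.

Imagine that aborted runs continue, so that every run reads one cell per node. Different nodes use different cells. Hence the slots read by one run are distributed as an exploration, and the factors $1/p$ exactly compensate for the aborts. Each result therefore has conditional expectation $\Ex[g]$. Its absolute value is at most $2kp^{-T}$.

Consider two runs. Resample the cells read by the first, and perform the second on the modified cells. The two are now independent. The second result is unchanged unless the modified run visits a cell that the first one read. So the covariance of the original results is $O(p^{-2T})$ times the probability of this collision, which is at most
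\begin{equation}\label{eq:coll}
\sum_{i\in[T]}\sum_v\frac{\Pr[v_i=v]^2}{\max\{1,D_i(v)\}}.
\end{equation}

Let $q_v=|E(v)|/(km)$. Suppose that $C_{i^-}$ equals any given constraint with probability at most $\kappa/m$. Then $\Pr[v_i=v]\le\kappa kq_v$, and $C_i$ equals any given constraint with probability at most $k\kappa/m$. By induction, $\Pr[v_i=v]\le k^Tq_v$.

Now remove the conditioning. Since $D_i(v)\sim\Bin(N,q_v)$, we have
\[
\Ex\big[1/\max\{1,D_i(v)\}\big]\le2\,\Ex\big[1/(1+D_i(v))\big]\le2/(Nq_v).
\]
Thus \eqref{eq:coll} has expectation at most $2Tk^{2T}/N$. The conditional mean of the output is constant, so its variance is $O(p^{-2T}/N)=O(n^{-1/4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemmas~\ref{lem:tree} and~\ref{lem:var} and Chebyshev's inequality, the output is within $2\epsilon$ of $\LP_I$ with probability $1-O(n^{-1/4})$. We stop if some $|S_i|$ exceeds $2pn$, which has exponentially small probability. The space is then $O(pn\log n)=O(n^{1-1/(9T)})$. Rescaling $\epsilon$ gives the first statement.

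For the second, count and discard the constraints whose predicate is identically zero, and rescale the answer at the end. A random assignment shows that what remains has $\val_I\ge|\Sigma|^{-k}$. Compute an estimate $Y$ of $\LP_I$ within $\epsilon'=\epsilon|\Sigma|^{-k}/2$, and report $\alpha_\F(Y-\epsilon')$. This is at most $\alpha_\F\LP_I\le\val_I$, and at least $\alpha_\F\val_I-2\epsilon'\ge(\alpha_\F-\epsilon)\val_I$.
\end{proof}

\section{From Indistinguishable Gadgets to Streaming Lower Bounds}

A \emph{gadget} consists of an instance $J$, a binary predicate $f$, and $2M$ distinct variables of $J$. These are the \emph{left ports} $a_1,\dots,a_M$ and the \emph{right ports} $b_1,\dots,b_M$. For a permutation $\pi$ of $[M]$, the instance $J_\pi$ adds the \emph{port constraints} $f(a_i,b_{\pi(i)})$ for $i\in[M]$. Two distributions on permutations are \emph{$T$-wise indistinguishable} if they give the same law to $(\pi(i_1),\dots,\pi(i_T))$ for all $i_1,\dots,i_T$.

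\begin{lemma}\label{lem:lift}
Let $\mathsf v$ be either $\val$ or $\LP$. Fix $T\ge1$ and a gadget with $M\ge2(T+1)$. Suppose that $\mu_0,\mu_1$ are $T$-wise indistinguishable and
\[
\Ex_{\pi\sim\mu_1}\mathsf v_{J_\pi}-\Ex_{\pi\sim\mu_0}\mathsf v_{J_\pi}\ge8\epsilon>0 .
\]
Then every single-pass algorithm that estimates $\mathsf v$ within $\pm\epsilon$ with probability $2/3$ uses $\Omega(n^{1-1/(T+1)})$ bits.
\end{lemma}

\begin{proof}
Put $t=T+1$. For a distribution $\nu$ on permutations, define a random stream $\mathcal S(\nu)$. Take $N=\Theta(n)$ disjoint instances $J_{\pi_1},\dots,J_{\pi_N}$, with the $\pi_i$ drawn independently from $\nu$. Name their variables by a uniform injection into $[n]$. List the port constraints in sorted order, and then the other constraints in sorted order.

The value of this instance is the average of the values of the copies. Let $\nu_b=(1-\epsilon)\mu_b+\epsilon\cdot\mathrm{uniform}$. The expected values under $\nu_0$ and $\nu_1$ differ by at least $7\epsilon$. By the law of large numbers, the algorithm distinguishes $\mathcal S(\nu_0)$ from $\mathcal S(\nu_1)$ with advantage at least $1/4$ for large $N$.

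\emph{Isolating one step.} A \emph{cube} is a set $\{\pi\tau_1^{y_1}\cdots\tau_t^{y_t}:y\in\{0,1\}^t\}$, where the $\tau_j$ are disjoint transpositions. Let $Q^+$ and $Q^-$ be the uniform distributions on its points with $|y|$ even and odd, respectively. By Proposition~\ref{prop:cubes},
\[
\nu_1-\nu_0=\sum_{i=1}^qc_i(Q_i^+-Q_i^-)
\]
for some cubes. We may take all $c_i>0$, since replacing $\pi$ by $\pi\tau_1$ changes the sign.

Walk from $\nu_0$ to $\nu_1$ in $L$ rounds, adding the $q$ terms $(c_i/L)(Q_i^+-Q_i^-)$ one at a time in each round. After a full round we are on the segment from $\nu_0$ to $\nu_1$, where all probabilities are at least $\epsilon/M!$. So for a large constant $L$, all probabilities stay above $2\max_ic_i/L$ throughout the walk.

Some step is distinguished with advantage $\delta=1/(4qL)$. With $\gamma=c_i/L$, its endpoints can be written as
\[
(1-\gamma)\nu'+\gamma Q^-\quad\text{and}\quad(1-\gamma)\nu'+\gamma Q^+,
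\qquad\text{where }(1-\gamma)\nu'\ge\gamma Q^\pm\text{ pointwise}.
\]
Call a copy \emph{special} if it is drawn from $Q^\pm$, and let $r\sim\Bin(N,\gamma)$ count the special copies.

Proposition~\ref{prop:bhh} needs $r$ to be even. Given $\pi_i$, copy $i$ is special with some probability $s_i\le1/2$. Hence $\Ex[(-1)^r\mid\pi_1,\dots,\pi_N]=\prod_i(1-2s_i)$ is nonnegative, and its mean is $(1-2\gamma)^N$. Conditioning on even $r$ therefore changes the law of the stream by $o(1)$ in total variation. Also $r\ge\gamma N/2$ with probability $1-o(1)$. So we can fix an even $r\ge\gamma N/2$ for which the advantage is at least $\delta/2$.

\emph{The reduction.} Take a hypermatching instance with $r$ blocks of size $t$. Alice will produce the port constraints and Bob the rest. The $N-r$ ordinary copies and the variable names come from public randomness. Write $\tau_j=(i_j\ i_j')$.

For each of Alice's bits $x_p$, reserve four variables $a,a',b,b'$. She creates $f(a,b)$ and $f(a',b')$ if $x_p=0$, and $f(a,b')$ and $f(a',b)$ otherwise. For each special copy she also creates the $M-2t$ port constraints that are constant on the cube, on publicly reserved variables.

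For a block $e=\{p_1,\dots,p_t\}$, Bob chooses a uniform $z\in\{0,1\}^t$ of parity $w_e$, and builds one special copy of $J$. He uses the variables $b,b'$ of $p_j$ as $b_{\pi(i_j)},b_{\pi(i_j')}$. He uses $a,a'$ as $a_{i_j},a_{i_j'}$ if $z_j=0$, and in the opposite order if $z_j=1$. This copy is the point of the cube with $y_j=x_{p_j}\oplus z_j$.

The special copies are thus independent samples from $Q^+$ if the answer is $0$, and from $Q^-$ if it is $1$. This holds for every input that satisfies the promise. Alice runs the algorithm on her constraints and sends its memory to Bob, who finishes the stream. With $O(\delta^{-2})$ independent repetitions the error drops below $1/4$. Proposition~\ref{prop:bhh} gives the bound.
\end{proof}

\section{The Lower Bound for Approximation}

An instance of $\F_{\rm cut}$ is a flow network with unit capacities. The constraint $a$ is an arc from the source to $a$, the constraint $\neg a$ is an arc from $a$ to the sink, and $a\to b$ is an arc from $a$ to $b$. The violated constraints are the arcs of the cut whose source side is the set of true variables.

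To see that $\alpha_{\F_{\rm cut}}=1$, round all LP marginals at one uniform threshold. Unary constraints keep their LP value. The constraint $a\to b$ fails with probability $(x_a(1)-x_b(1))_+$, and the LP loses at least this much on it.

\subsection{Templates}

\begin{definition}
A \emph{template} is a finite set $\Omega$ of types. Each type has a rational mass $w(\omega)>0$ and a label in $\{\src,\snk,\circ\}$. There is also a symmetric rational kernel $P\ge0$ with $\sum_{\omega'}P(\omega,\omega')w(\omega')=1$ for all $\omega$.

Let $F$ be a tree in which some vertices are \emph{marked} with labels. Its \emph{density} is
\[
\sum_{\phi}\ \prod_{v\in V(F)}w(\phi(v))\prod_{uv\in E(F)}P(\phi(u),\phi(v)),
\]
summed over all maps $\phi:V(F)\to\Omega$ that respect the marks. Two templates are \emph{$h$-equivalent} if every tree with at most $h$ marks has the same density in both.
\end{definition}

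Deleting an unmarked leaf does not change a density. Our two starting templates have types $s_0,t_0$ of mass $1$, labelled $\src$ and $\snk$. In the \emph{connected} template, $P(s_0,t_0)=1$ and the diagonal is zero. In the \emph{disconnected} template, $P$ is the identity matrix. They are $1$-equivalent.

Fix $d\ge2$, and let $\tau=1/(200d^2)$ and $\theta^*=\tau/12$.

\begin{claim}\label{cl:mom}
There are finitely supported rational distributions $\rho$ and $\varphi$ on $[0,1/4]$ with the same first three moments, such that $\rho(\theta^*)\ge1-4\tau$ and $\varphi(0)\ge1-4\tau$. Their common mean $\bar\theta$ is at most $\tau/3$.
\end{claim}

\begin{proof}
By Lagrange interpolation, every cubic $p$ satisfies $p(\tau)+l_2p(2)=l_0p(0)+l_1p(1)+l_3p(3)$, where $l_0>0$ and
\[
l_1=\tfrac12\tau(2-\tau)(3-\tau),\qquad l_2=\tfrac12\tau(1-\tau)(3-\tau),\qquad l_3=\tfrac16\tau(1-\tau)(2-\tau).
\]
Divide both sides by $1+l_2$ to get two distributions, and scale their supports by $1/12$. The left side gives $\rho$ and the right side gives $\varphi$. The bounds follow from $l_2\le3\tau/2$ and $l_1+l_3\le4\tau$.
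\end{proof}

To \emph{extend} a template, split each type $\omega$ into types $(\omega,\theta)$ with $\theta=(\theta_s,\theta_t)$. Its mass is divided according to the following law, in which the two coordinates are independent. The value $\theta_s$ is drawn from $\rho$ if $\omega$ is labelled $\src$, and from $\varphi$ otherwise. The value $\theta_t$ is drawn from $\rho$ if $\omega$ is labelled $\snk$, and from $\varphi$ otherwise. All the types $(\omega,\theta)$ get the label $\circ$.

Then add two types $s,t$ of mass $1$, labelled $\src$ and $\snk$. With $r(\theta)=1-\theta_s-\theta_t$, the new kernel is
\begin{gather*}
P^+\big((\omega,\theta),(\omega',\theta')\big)=P(\omega,\omega')\frac{r(\theta)r(\theta')}{1-2\bar\theta},\qquad
P^+\big((\omega,\theta),s\big)=\theta_s,\qquad P^+\big((\omega,\theta),t\big)=\theta_t,\\
P^+(s,s)=P^+(t,t)=1-\bar\theta\,w(\Omega),\qquad P^+(s,t)=0 .
\end{gather*}
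Every weighted row sum is $1$. The kernel is nonnegative when $w(\Omega)\le2d$, which will always hold.

\begin{lemma}\label{lem:double}
The extensions of two $h$-equivalent templates are $2h$-equivalent.
\end{lemma}

\begin{proof}
Take a tree with at most $2h$ marks. Delete unmarked leaves until all leaves are marked or one vertex remains. The tree now has at most $h$ vertices of degree $4$ or more.

Split its density according to which vertices are sent to $s$ and which to $t$. The marks only restrict this choice. Fix one choice. The other vertices form a forest, and each such vertex $v$ is sent to some $(\omega,\theta)$. Summing over $\theta$ produces at $v$ a factor
\[
\Ex\big[\theta_s^a\,\theta_t^b\,r(\theta)^c\big],\qquad a+b+c=\deg v .
\]
This factor depends on $\omega$ only through its old label. By Claim~\ref{cl:mom}, it does not depend on $\omega$ at all when $\deg v\le3$.

The term is therefore a linear combination of products of old densities, each with at most $h$ marks. The coefficients depend on the template only through $w(\Omega)$, which is the density of a single vertex. So the term is the same for both templates.
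\end{proof}

Extend both starting templates $d$ times. The results are $2^d$-equivalent. Let the \emph{classes} $s_j$ and $t_j$ be the sets of descendants of the two types added at step $j$. Each of the $2d+2$ classes has mass $1$. Arrange them in the order
\[
s_d,\dots,s_1,s_0,t_0,t_1,\dots,t_d .
\]
A type is \emph{leaky} if it ever received a nonzero value from $\varphi$. The \emph{typical} type of a class is the one that received $0$ from every draw of $\varphi$ and $\theta^*$ from every draw of $\rho$.

\begin{claim}\label{cl:types}
\emph{(i)} The leaky types have total mass at most $0.16$. In the disconnected template, $P$ vanishes between non-leaky types of $s$-classes and non-leaky types of $t$-classes.

\emph{(ii)} Typical types have mass at least $1/2$. In the connected template, $P\ge\theta^*/2$ between the typical types of consecutive classes.
\end{claim}

\begin{proof}
A type receives at most $2d$ values, so the non-typical types of a class have mass at most $8d\tau$. This gives both mass bounds, as $(2d+2)\cdot8d\tau\le0.16$.

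Zero entries of the kernel remain zero under extension. When $s_j$ is added, the only old non-leaky types joined to it belong to $s_{j-1}$, and similarly for $t_j$. This proves (i).

An entry between consecutive typical types equals $\theta^*$ or $1$ when it is created. Later extensions multiply it by $1-\theta^*$ at most twice, and otherwise by factors of at least $1$. This proves (ii).
\end{proof}

\subsection{From templates to gadgets}

Let $T=2^d-1$. Choose $D$ so that $C=D\theta^*/4$ and all the numbers $DP(\omega,\omega')w(\omega')$ are integers, in both templates. We realize each template as a directed graph with these properties:
\begin{itemize}
\item there are $Nw(\omega)$ vertices of type $\omega$;
\item each of them has exactly $DP(\omega,\omega')w(\omega')$ out-neighbors, and equally many in-neighbors, of type $\omega'$;
\item the underlying multigraph has no cycle of length at most $T$.
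\end{itemize}
The first two are achieved by pairing half-arcs arbitrarily. The counts agree because $P$ is symmetric. For the third, take a finite group $\Gamma$ with one generator $\gamma_e$ per arc and no nontrivial reduced relation of length at most $T$. It exists because free groups are residually finite. Replace each arc $e=(u,v)$ by the arcs $(u,g)\to(v,g\gamma_e)$ for $g\in\Gamma$.

By taking disjoint copies, we may assume that $N$ is large and the same for both templates. Let $G_0$ be the connected graph and $G_1$ the disconnected one, named after their templates.

The gadget is built on a set of $(2d+2)N$ vertices. Of these, $N$ are labelled $\src$, $N$ are labelled $\snk$, and the rest are labelled $\circ$. A vertex $z$ has variables $z^{\rm in}$ and $z^{\rm out}$, together with $D$ left ports and $D$ right ports. Its constraints are:
\begin{itemize}
\item $C$ copies of $z^{\rm in}\to z^{\rm out}$;
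\item $z^{\rm out}\to a$ for each of its left ports $a$, and $b\to z^{\rm in}$ for each of its right ports $b$;
\item $C$ copies of $z^{\rm in}$ if its label is $\src$, and $C$ copies of $\neg z^{\rm out}$ if its label is $\snk$.
\end{itemize}
The port predicate is implication. To sample from $\mu_b$, identify the gadget's vertices with those of $G_b$ by a uniform label-preserving bijection. At each vertex, assign the left ports to the out-arcs and the right ports to the in-arcs uniformly. The arcs of $G_b$ then define $\pi$.

\begin{claim}\label{cl:indist}
The distributions $\mu_0$ and $\mu_1$ are $T$-wise indistinguishable.
\end{claim}

\begin{proof}
Let $F$ be a directed forest with at most $T$ arcs and a label on every vertex. Let $\hom(F,G_b)$ and $\inj(F,G_b)$ count its label-preserving homomorphisms and injective homomorphisms. If $F$ is a tree, then $\hom(F,G_b)$ is $ND^{|E(F)|}$ times the density of $F$ with all vertices marked. There are at most $2^d$ marks, so this does not depend on $b$. Taking products gives the same conclusion for forests.

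Next, $\hom(F,G_b)=\sum_{F'}\inj(F',G_b)$. Here $F'$ ranges over the quotients of $F$ by label-respecting partitions, with parallel arcs merged. Quotients that contain a cycle contribute zero. By induction on the number of vertices, $\inj(F,G_b)$ does not depend on $b$.

Finally, prescribe $T$ disjoint pairs of ports, and let $F$ be the directed multigraph that they form on their vertices. If $F$ has a cycle, the pairs never all occur. Otherwise their probability is $\inj(F,G_b)$ times a factor that depends only on $F$, $N$, $D$, and $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
For $G_1$, set both variables of a non-leaky vertex to true in the $s$-classes, and to false in the $t$-classes. At leaky vertices, set $z^{\rm in}$ to true and $z^{\rm out}$ to false. Left ports copy $z^{\rm out}$, and right ports copy $z^{\rm in}$. The classes $s_d$ and $t_d$ are not leaky. By Claim~\ref{cl:types}(i), only the constraints $z^{\rm in}\to z^{\rm out}$ at leaky vertices fail. There are at most $0.16\,CN$ of them.

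For $G_0$, send $CN/2$ units of flow through the typical types of the classes, in order. Spread it evenly over the vertices of each type, and over the arcs from one type to the next. Regularity ensures conservation. By Claim~\ref{cl:types}(ii), a vertex carries at most $C$. There are at least $ND\theta^*/8=CN/2$ arcs at each step, so an arc carries at most $1$. Hence every assignment violates at least $CN/2$ constraints.

Each instance has at most $4D(2d+2)N$ constraints. The two values thus differ by $\Omega(C/(Dd))=\Omega(d^{-3})$. Choose $d=\Theta(\epsilon^{-1/3})$ so that this is at least $8\epsilon$. A $(1-\epsilon)$-approximation has additive error at most $\epsilon$. Claim~\ref{cl:indist} and Lemma~\ref{lem:lift} now give a lower bound of $\Omega(n^{1-2^{-d}})$.
\end{proof}

\section{The Lower Bound for Estimating the \BasicLP}

Over the alphabet $\{\pm1\}$, a marginal is described by its mean in $[-1,1]$. Let $\bar f(y)$ be the largest probability of satisfying $f$ among distributions with mean vector $y$. The LP maximizes the average of $\bar f_C$ over choices of means. The constraint $a=\pm1$ has $\bar f=(1\pm y_a)/2$, and $a=b$ has $\bar f=1-|y_a-y_b|/2$. If $f$ is a four-term equation $\Lambda=0$, then
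\begin{equation}\label{eq:closure}
1-|\Lambda(y)|/2\le\bar f(y)\le1-|\Lambda(y)|/4 .
\end{equation}
The upper bound holds because $|\Lambda|\le4$ on $\{\pm1\}^4$. For the lower bound, note that all vertices of $[-1,1]^4\cap\{\Lambda=0\}$ are sign vectors, so $\bar f=1$ on this set. The set contains a point $y'$ with $\|y-y'\|_1=|\Lambda(y)|$. Changing coordinate $j$ with probability $|y_j-y_j'|/2$ moves the means from $y'$ to $y$.

\subsection{The gadget}

Let $d$ be large, and let $Z=\{0,1\}^d\times\{0,1\}^d$, with elements $(u,v)$. Norms and inner products of functions on $Z$ use the uniform probability measure. Let $A_\ell$ and $B_\ell$ apply the matrix $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ to the coordinates $v_\ell$ and $u_\ell$, respectively. They commute, and each has norm $2$ on $L^1$ and on $L^\infty$. The map $U_\ell=A_\ell B_\ell/2$ is orthogonal, and $A_\ell U_\ell=B_\ell$.

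Let $R=\lceil2\ln d\rceil$, and let $Q$ be the least power of two with $Q\ge100R^2$. Set
\[
r_0=2^d/Q,\qquad t_\ell=\max\Big\{1,\sqrt{2^\ell/r_0}\Big\},\qquad W_\ell=2\lceil Rt_\ell\rceil,\qquad W=\sum_{\ell=1}^dW_\ell .
\]
Then $\sum_\ell t_\ell=O(d)$ and $W=O(d\log d)$.

The gadget has variables $G_\ell(z)$ for $0\le\ell\le d$ and $z\in Z$. For each $\ell\ge1$ and each $z$, it has $W_\ell$ copies of the four-term equation $\Delta_\ell(z)=0$, where
\[
\Delta_\ell=B_\ell G_{\ell-1}-A_\ell G_\ell .
\]
For each $z$ there are three more variables $H(z)$, $P^+(z)$, $P^-(z)$, with the constraints $P^+(z)=1$ and $P^-(z)=-1$. The left ports are the $G_0(z)$ and $H(z)$. The right ports are the $P^\pm(z)$, and the port predicate is equality.

An input $x\in\{\pm1\}^Z$ defines the permutation that matches $G_0(z)$ to $P^{x(z)}(z)$, and $H(z)$ to the other port of $z$. Write $\LP(x)$ for the resulting LP value. From now on, $G_\ell$ denotes the vector of means. After optimizing over $H(z)$ and $P^\pm(z)$, the two unary and two port constraints at $z$ contribute $7/2+x(z)G_0(z)/2$. By \eqref{eq:closure},
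\begin{equation}\label{eq:psi}
\LP(x)=\frac{7/2+W+\Psi(x)/2}{4+W},\qquad
\Psi(x)=\max_{G}\Big[\langle x,G_0\rangle-\sum_{\ell=1}^d\mathrm{pen}_\ell(G)\Big],
\end{equation}
where $G$ has entries in $[-1,1]$ and $\frac12W_\ell\|\Delta_\ell\|_1\le\mathrm{pen}_\ell(G)\le W_\ell\|\Delta_\ell\|_1$.

\subsection{Two input distributions}

For a positive integer $r$, let $\mathcal H_r$ be the law of
\[
x(u,v)=\sigma(v)(-1)^{\langle u,h(v)\rangle}.
\]
The $\sigma(v)$ are independent uniform signs. The function $h$ has the small-range distribution of \cite{Zha12}: draw $y_1,\dots,y_r$ uniformly from $\{0,1\}^d$, and set $h(v)=y_{\iota(v)}$ for independent uniform indices $\iota(v)\in[r]$. In $\mathcal H_\infty$, the function $h:\{0,1\}^d\to\{0,1\}^d$ is uniform.

Put $g_0=x$ and $g_\ell=U_\ell g_{\ell-1}$. Applying first $B_1\cdots B_\ell$ and then $A_1\cdots A_\ell$ shows that
\begin{equation}\label{eq:signal}
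g_\ell(u,v)=\sum_{v':\ v'_{>\ell}=v_{>\ell},\ h(v')_{\le\ell}=u_{\le\ell}}\pm\,\sigma(v'),
\end{equation}
where the signs $\pm$ do not depend on $\sigma$.

\begin{claim}\label{cl:tail}
For every $z$ and $\ell$ we have $\Ex(|g_\ell(z)|-Rt)_+\le15t/d^2$. Here $t=1$ under $\mathcal H_\infty$, and $t=t_\ell$ under $\mathcal H_{r_0}$.
\end{claim}

\begin{proof}
Let $Y$ be the number of terms in \eqref{eq:signal}, and let $a=\cosh(1/t)-1\le1/t^2$. Then $\Ex e^{\pm g_\ell(z)/t}=\Ex(1+a)^Y$. Under $\mathcal H_\infty$ we have $Y\sim\Bin(2^\ell,2^{-\ell})$, so this is at most $e^a$.

Under $\mathcal H_{r_0}$, let $X\sim\Bin(r_0,2^{-\ell})$ count the $y_i$ with prefix $u_{\le\ell}$. Given $X$, we have $Y\sim\Bin(2^\ell,X/r_0)$. With $b=a2^\ell/r_0\le1$,
\[
\Ex(1+a)^Y\le\Ex e^{bX}\le\exp\big(r_02^{-\ell}(e^b-1)\big)\le e^{2a}.
\]
In both cases $\Ex e^{|g_\ell(z)|/t}\le2e^2<15$. The claim follows from $(y-R)_+\le e^{y-R}$ and $e^{-R}\le d^{-2}$.
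\end{proof}

\begin{lemma}\label{lem:gap}
The difference $\gamma=\Ex_{\mathcal H_\infty}\LP(x)-\Ex_{\mathcal H_{r_0}}\LP(x)$ is $\Omega(1/(d\log^2d))$.
\end{lemma}

\begin{proof}
Under $\mathcal H_\infty$, let $G_\ell$ be $g_\ell/R$ clipped to $[-1,1]$. Then $\langle x,G_0\rangle=1/R$. Since $B_\ell g_{\ell-1}=A_\ell g_\ell$, Claim~\ref{cl:tail} gives $\Ex\|\Delta_\ell\|_1\le60/(Rd^2)$. Therefore
\[
\Ex_{\mathcal H_\infty}\Psi\ge\frac{1-60W/d^2}{R}=\frac{1-o(1)}{R}.
\]

For an upper bound under $\mathcal H_{r_0}$, take any $G$ and set $E_\ell=U_\ell G_{\ell-1}-G_\ell=A_\ell\Delta_\ell/2$. We have $\|E_\ell\|_1\le\|\Delta_\ell\|_1$ and $\|E_\ell\|_\infty\le3$. By orthogonality of $U_\ell$,
\[
\langle g_{\ell-1},G_{\ell-1}\rangle-\langle g_\ell,G_\ell\rangle=\langle g_\ell,E_\ell\rangle
\le\mathrm{pen}_\ell(G)+3\big\|(|g_\ell|-Rt_\ell)_+\big\|_1 .
\]
Sum over $\ell$, and use $\langle g_d,G_d\rangle\le\|g_d\|_1$. By Claim~\ref{cl:tail}, $\Ex\Psi\le\Ex\|g_d\|_1+O(1/d)$.

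By \eqref{eq:signal}, $g_d(u,v)$ vanishes unless $u$ is in the range of $h$. So $g_d$ is supported on at most a $1/Q$ fraction of $Z$. Since $\|g_d\|_2=1$, Cauchy--Schwarz gives $\|g_d\|_1\le Q^{-1/2}\le1/(10R)$. The two expectations of $\Psi$ thus differ by at least $1/(2R)$. Now apply \eqref{eq:psi}.
\end{proof}

\begin{lemma}\label{lem:deg}
No polynomial of degree at most $T=\lfloor2^{d/5}\rfloor$ is within $\gamma/3$ of $\LP(x)$ on all of $\{\pm1\}^Z$.
\end{lemma}

\begin{proof}
We follow the argument for small-range distributions in \cite{Zha12}. Suppose that $\mathcal P$ is such a polynomial. Each monomial involves $b\le T$ values of $h$. The map $\iota$ induces a given partition of their arguments into $j$ parts with probability $r^{j-b}\prod_{i<j}(1-i/r)$. Hence $\Ex_{\mathcal H_r}\mathcal P=p(1/r)$ for a polynomial $p$ of degree at most $T$, and $p(0)=\Ex_{\mathcal H_\infty}\mathcal P$. Also $|p(1/r)|\le2$ for all positive integers $r$.

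Let $S$ be the maximum of $|p|$ on $[0,1/(4T^2)]$. Markov's inequality for polynomials gives $|p'|\le8T^4S$ on this interval. Every point of the interval is within $1/(16T^4)$ of one of its points $1/r$. So $S\le2+S/2$, that is, $S\le4$. For large $d$, the point $1/r_0$ lies in the interval, and
\[
|p(1/r_0)-p(0)|\le32T^4/r_0=O(2^{-d/5}\log^2d)<\gamma/3 .
\]
But the definition of $\gamma$ gives $p(0)-p(1/r_0)\ge\gamma/3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
We use the standard duality between approximation and indistinguishability \cite{BIVW16}. By Lemma~\ref{lem:deg}, there is a signed measure on $\{\pm1\}^Z$ of total mass $1$ in absolute value that annihilates all polynomials of degree at most $T$ and gives $\LP$ an integral above $\gamma/3$. Doubling its positive and negative parts yields two distributions. They agree on any $T$ bits, and their expected LP values differ by at least $2\gamma/3$.

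The partner of each left port depends on one bit of $x$. So the induced distributions on permutations are $T$-wise indistinguishable. By Lemma~\ref{lem:gap}, we can choose $d=\Theta(1/(\epsilon\log^2(1/\epsilon)))$ with $2\gamma/3\ge8\epsilon$. Lemma~\ref{lem:lift} completes the proof.
\end{proof}

\appendix

\section{The Extragradient Method}

\begin{proposition}[\cite{Nem04}]\label{prop:eg}
Let $\Pi$ be the projection onto a closed convex set in a Euclidean space, and let $G$ be $\beta$-Lipschitz. Define $y_i'=\Pi(y_i-G(y_i)/\beta)$ and $y_{i+1}=\Pi(y_i-G(y_i')/\beta)$. For every $y$ in the set and every $K$,
\[
\sum_{i<K}\langle G(y_i'),y_i'-y\rangle\le\tfrac\beta2\|y_0-y\|^2 .
\]
\end{proposition}

\begin{proof}
The optimality conditions of the two projections and the Lipschitz bound give
\begin{align*}
\tfrac2\beta\langle G(y_i'),y_{i+1}-y\rangle&\le\|y_i-y\|^2-\|y_{i+1}-y\|^2-\|y_{i+1}-y_i\|^2,\\
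\tfrac2\beta\langle G(y_i),y_i'-y_{i+1}\rangle&\le\|y_{i+1}-y_i\|^2-\|y_i'-y_{i+1}\|^2-\|y_i'-y_i\|^2,\\
\tfrac2\beta\langle G(y_i')-G(y_i),y_i'-y_{i+1}\rangle&\le\|y_i'-y_i\|^2+\|y_i'-y_{i+1}\|^2 .
\end{align*}
Add the three inequalities and sum over $i$.
\end{proof}

\section{Cubes in the Symmetric Group}

\begin{proposition}\label{prop:cubes}
Let $t=T+1$ and $M\ge2t$. The difference of two $T$-wise indistinguishable distributions on $S_M$ is a real linear combination of elements $\pi\prod_{j=1}^t(1-\tau_j)$ of the group algebra, where the $\tau_j$ are disjoint transpositions.
\end{proposition}

\begin{proof}
We use standard facts from \cite[Chapter 2]{Sag01}. The algebra $\mathbb R[S_M]$ is the direct sum of the simple blocks $\mathrm{End}(S^\lambda)$ over partitions $\lambda$ of $M$. By Young's rule, $S^\lambda$ has a nonzero vector fixed by the Young subgroup of shape $\kappa$ exactly when $\lambda$ dominates $\kappa$. Equivalently, it then occurs in the permutation module of shape $\kappa$.

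The difference of the distributions acts as zero on the permutation module of ordered $T$-tuples, which has shape $(M-T,1^T)$. So it vanishes in every block with $\lambda_1\ge M-T$.

The stated elements span the two-sided ideal generated by $e=\prod_j(1-\tau_j)$. This ideal contains every block in which $e$ is nonzero. That happens exactly when $S^\lambda$ has a nonzero vector negated by every $\tau_j$. Tensoring with the sign representation, this means that the conjugate of $\lambda$ dominates $(2^t,1^{M-2t})$. Equivalently, $\lambda$ is dominated by $(M-t,t)$, which says that $\lambda_1\le M-t$. These are all the remaining blocks.
\end{proof}

\end{document}
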